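\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Spec{{\rm Spec}}
\def\Frac{{\rm Frac}}
\def\Hom{{\rm Hom}}
\def\cdh{{\rm cdh}}
\def\gr{{\rm gr}}
\def\bbZ{{\mathbb Z}}
\def\bbR{{\mathbb R}}
\def\calM{{\mathcal M}}
\def\calO{{\mathcal O}}
\def\gtm{{\mathfrak m}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title[Negative $K$-theory and Krull dimension]{On negative $K$-theory and the Krull dimension of non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weibel's conjecture, proved by Kerz, Strunk and Tamme, states that the $K$-groups of a noetherian scheme vanish in degrees below minus its Krull dimension. We show that without the noetherian hypothesis the Krull dimension gives no bound at all. There is a one-dimensional normal local domain with $K_{-n}\neq 0$ for all $n\ge 2$. There is also a two-dimensional factorial local domain, whose punctured spectrum is regular and noetherian, with $K_{-n}\neq 0$ for all $n\ge 4$. In addition, the bound of Kelly, Saito and Tamme in terms of the valuative dimension is sharp already in Krull dimension one.
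\end{abstract}

\maketitle

\section{Introduction}
In \cite{Wei}, Weibel asked whether $K_{-n}(R)=0$ for $n>\dim(R)$ when $R$ is a commutative noetherian ring. This is now a theorem, and it extends to arbitrary rings if the Krull dimension is replaced by the larger valuative dimension. This paper decides whether the replacement is necessary. It is, even for rings whose spectra look like those of noetherian rings of dimension one or two.

We construct (i) for every $n\ge 2$, a normal local domain of Krull dimension one and valuative dimension $n$ with $K_{-n}\ne 0$, (ii) a henselian normal local domain of dimension one with $K_{-n}\neq 0$ for all $n\ge 2$, and (iii) a factorial local domain of dimension two with $K_{-n}\neq0$ for all $n\ge 4$. In each case the group has $\bbZ$ as a direct summand, and the Krull dimension is the smallest possible in the respective class of rings.

\subsection{Weibel's bound}

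\subsubsection{The noetherian case}
For schemes essentially of finite type over a field of characteristic zero, the vanishing was proved by Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW}. The general noetherian case is due to Kerz, Strunk and Tamme \cite{KST}. They also proved that $K_{-d}(X)=H^d_\cdh(X,\bbZ)$ for $d=\dim(X)$.

\subsubsection{The valuative dimension}\label{vdimsec}
The {\em valuative dimension} of a domain is the supremum of the heights of the valuation rings lying between it and its fraction field. For a general ring one takes the supremum over the integral quotients. It is at least the Krull dimension, with equality for noetherian rings. Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK} showed that it bounds the homotopy dimension of the cdh topos. The strongest published form of Weibel's bound known to us is the theorem of Kelly, Saito and Tamme \cite{KeST}: if $X$ is a quasi-compact and quasi-separated (qcqs) scheme of valuative dimension $d$, then $K_{-n}(X)=0$ for $n>d$.

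\subsubsection{The Krull dimension}
For the Zariski and Nisnevich topologies no such correction is needed. The Krull dimension bounds the homotopy dimension of any qcqs scheme, see \cite{CM}. One may therefore ask whether the same holds for negative $K$-theory, at least for normal rings with noetherian spectrum. As far as we know, this has not been decided before. Theorems \ref{oneth}, \ref{allth} and \ref{ufdth} give a negative answer.

\subsection{Families of valuations}

\subsubsection{Detection}
We detect classes in $K_{-n}(R)$ on $n$-spheres in the space of real semivaluations of $R$. That the topology of such spaces computes cohomology of weight zero is an idea of Berkovich \cite{Ber}. The version over a trivially valued field that we use was studied by Thuillier \cite{Thu}. The comparison statement in Proposition~\ref{compprop} is in this spirit, and we claim no originality for it.

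Our spheres have the property that all their points but one are valuations of the fraction field. By compactness, the values of any two non-zero elements of the maximal ideal are uniformly comparable along such a sphere. Hence one can enlarge the ring so as to remove unwanted prime ideals, while the sphere, and with it the class, survives.

\subsubsection{Related constructions}
One-dimensional local domains cut out by infinite families of real valuations appear in the work of Nagata \cite{Nag} and Ribenboim \cite{Rib} on a conjecture of Krull. The spheres of \S\ref{spheresec} come from an explicit instance of the section of tropicalization over the locus of multiplicity one, see \cite{GRW}. The extensions used in the factorial case are forcing algebras in the sense of Hochster \cite{Hoc}.

\subsection{Overview of the paper}

\subsubsection{The tools}
In Section~\ref{spacesec} we construct a natural map $K_{-n}(R)\to H^n(\calM(R),\bbZ)$, where $\calM(R)$ is the space of semivaluations. In Section~\ref{famsec} we attach a local ring to a compact family of valuations. We then give a criterion for its subrings to have non-zero $K_{-n}$, see Proposition~\ref{detprop}.

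\subsubsection{The main results}
Section~\ref{onesec} deals with dimension one. Section~\ref{ufdsec} deals with factorial rings, which are obtained as unions of local complete intersections.

\section{Spaces of semivaluations}\label{spacesec}
Throughout the paper $k$ is a field. Valuations are written additively, take real values, and are trivial on $k$. The trivial valuation is allowed. Cohomology of topological spaces is sheaf cohomology.

\subsection{Definition and basic properties}

\subsubsection{Rings}
For a $k$-algebra $R$, let $\calM(R)$ be the set of maps $v\colon R\to[0,\infty]$ such that
$$v(0)=\infty,\quad v(1)=0,\quad v(fg)=v(f)+v(g),\quad v(f+g)\ge\min(v(f),v(g)).$$
It is a compact Hausdorff space in the topology of pointwise convergence. The functor $\calM$ takes filtered colimits to limits. Therefore $H^n(\calM(R),\bbZ)$ commutes with filtered colimits in $R$.

\subsubsection{Schemes}
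Let $X$ be a separated $k$-scheme of finite type. We denote by $\calM(X)$ the set of pairs $(x,v)$, where $x\in X$ and $v$ is a valuation of $k(x)$ having a center on $X$. This is a compact subspace of the Berkovich analytification of $X$ over the trivially valued field $k$, and the analytification is Hausdorff. One has $\calM(\Spec(R))=\calM(R)$. If $Z\subseteq X$ is an open or a closed subscheme, then $\calM(Z)$ is a closed subset of $\calM(X)$.

\subsection{Comparison with cdh cohomology}

\begin{prop}\label{compprop}
For separated $k$-schemes $X$ of finite type there are natural isomorphisms $H^n_\cdh(X,\bbZ)\cong H^n(\calM(X),\bbZ)$.
\end{prop}
\begin{proof}
Step 1. {\it The presheaf $X\mapsto R\Gamma(\calM(X),\bbZ)$ satisfies cdh descent.} It vanishes on the empty scheme. By \cite{Voe}, it remains to check excision for $X'\to X$ and $Z\subseteq X$ in two cases:

(a) $Z$ is closed, and $X'\to X$ is proper and an isomorphism over $X\setminus Z$;

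(b) $Z$ is open, and $X'\to X$ is \'etale and an isomorphism over $(X\setminus Z)_{\rm red}$.

\noindent Set $Z'=Z\times_XX'$. Then $\calM(Z')$ is the preimage of $\calM(Z)$. A map of compact Hausdorff pairs which is bijective on the complements induces an isomorphism on relative cohomology. So it suffices to show that every $(x,v)\in\calM(X)\setminus\calM(Z)$ has exactly one preimage in $\calM(X')$.

In case (a) this is the valuative criterion of properness. In case (b) the center of $v$ lies in $X\setminus Z$. Let $\calO_v^h$ be the henselization of the valuation ring of $v$. The morphism $\Spec(\calO_v^h)\to X$ lifts to $X'$, and this yields a preimage. Any preimage $(x',v')$ gives two lifts of $\Spec(\calO^h_{v'})\to X$: the tautological one, and the one through $\Spec(\calO_v^h)$. They agree at the closed point, hence coincide. Thus the preimage is unique.

Step 2. {\it If $W\supseteq k$ is a valuation ring of any height, then $R\Gamma(\calM(W),\bbZ)=\bbZ$.} Let $\Gamma_+$ be the monoid of non-negative values of $W$. Since divisibility in $W$ is a total preorder, $\calM(W)$ is the space of monoid homomorphisms $\Gamma_+\to[0,\infty]$. It is the filtered limit of the compact spaces $\Hom(P,[0,\infty])$, where $P\subseteq\Gamma_+$ runs through the finitely generated submonoids. Each $P$ spans a strictly convex cone, so there is a homomorphism $w\colon P\to\bbR$ which is positive on $P\setminus\{0\}$. The homotopy $(\phi,s)\mapsto\phi+sw$, with $s\in[0,\infty]$, contracts $\Hom(P,[0,\infty])$ to a point. The claim follows by passing to the limit.

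Step 3. {\it End of proof.} Henselian valuation rings form a conservative family of points for the cdh topology, see \cite{GK}. By Step 2, the map $\bbZ\to R\Gamma(\calM(-),\bbZ)$ is a quasi-isomorphism on their stalks. Both complexes are bounded below, so Step 1 gives the assertion.
\end{proof}

\subsubsection{The rank map}
We use the following result of Kerz, Strunk and Tamme \cite[Theorem~6.3 and Corollary~D]{KST}. On noetherian schemes of finite dimension, the cdh sheafification of $K$-theory is the homotopy $K$-theory $KH$. Its homotopy sheaves vanish in negative degrees, and the rank identifies the one in degree zero with $\bbZ$. The resulting natural map
$$K_{-n}(X)\to KH_{-n}(X)\to H^n_\cdh(X,\bbZ)$$
is an isomorphism for $n=\dim(X)$. All three functors commute with filtered colimits of rings, so Proposition~\ref{compprop} has the following consequence.

\begin{cor}\label{thetacor}
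For any $k$-algebra $R$ and $n\ge 0$ there is a natural homomorphism
$$\theta_R\colon K_{-n}(R)\to H^n(\calM(R),\bbZ),$$
which factors through $KH_{-n}(R)$ and $H^n_\cdh(\Spec(R),\bbZ)$. It is bijective if $R$ is finitely generated of dimension $n$.
\end{cor}

\section{Families of valuations}\label{famsec}

\subsection{The local ring of a family}

\begin{defin}
Let $F/k$ be a field extension and $T$ a non-empty compact Hausdorff space. A {\em $T$-family} on $F$ is a collection of valuations $(v_t)_{t\in T}$ of $F$ such that $t\mapsto v_t(f)$ is continuous for every $f\in F^\times$. We set
$$J_T(F)=\{f\in F\mid v_t(f)>0\text{ for all }t\in T\},\qquad \calO_T(F)=k\oplus J_T(F).$$
\end{defin}

\begin{lem}\label{ringlem}
Let $\calO=\calO_T(F)$ and $J=J_T(F)$.

(1) $\calO$ is a local domain with maximal ideal $J$ and residue field $k$.

(2) If $J\neq 0$, then $\Frac(\calO)=F$ and $\dim(\calO)=1$.

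(3) If $T$ is connected and $k$ is algebraically closed in the residue field of some $v_t$, then $\calO$ is integrally closed in $F$.
\end{lem}
\begin{proof}
(1) For $c\in k^\times$ and $f\in J$ one has $(c+f)^{-1}-c^{-1}=-f/(c(c+f))\in J$.

(2) Let $0\ne f\in J$ and $g\in F^\times$. By compactness, for large $N$ we have $Nv_t(f)>v_t(g)$ for all $t$, and so $f^N/g\in J$. Hence $F=\calO[1/f]$, and $f$ belongs to every non-zero prime ideal.

(3) Let $g\in F$ be integral over $\calO$. Then $v_t(g)\ge0$ for all $t$, and $q(g)\in J$ for some monic $q\in k[z]$. Let $q_1,\dots,q_r$ be the distinct monic irreducible factors of $q$. The sets $\{t\mid v_t(q_j(g))>0\}$ are open and disjoint, and they cover $T$. So one of them is $T$. The corresponding $q_j$ has a root in the residue field of every $v_t$, hence is linear. Thus $g\in k+J$.
\end{proof}

\subsubsection{Gauss extensions}\label{gausssec}
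Let $v$ be a valuation of $F$, and let $r_1,\dots,r_n\in\bbR$. The {\em Gauss extension} of $v$ to $F(y_1,\dots,y_n)$ with weights $r_i$ is given on polynomials by
$$v\Big(\sum c_\alpha y^\alpha\Big)=\min_\alpha\big(v(c_\alpha)+\alpha\cdot r\big).$$
Its residue field is purely transcendental over that of $F$. If $v$ varies in a $T$-family and the weights are continuous functions on $T$, then the Gauss extensions form a $T$-family.

For a valued field $L$, let $\gr(L)=\bigoplus_\gamma\{v\ge\gamma\}/\{v>\gamma\}$. This is a domain, and we write $\bar y\in\gr(L)$ for the initial form of $y\in L^\times$. Suppose that $L$ is a valued extension of $F$ and $y_1,\dots,y_n\in L^\times$. Then the formula above holds, with $r_i=v(y_i)$, if and only if $\bar y_1,\dots,\bar y_n$ are algebraically independent over $\gr(F)$.

\subsection{Spheres of valuations}\label{spheresec}

\subsubsection{The hypersurfaces}
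For each $n\ge 2$ fix an integer $m=m(n)>n+1$ which is invertible in $k$. Set
$$A_n=k[x_0,\dots,x_n]\big/\big(x_0x_1\cdots x_n-x_0^m-\dots-x_n^m\big),$$
$$\Sigma_n=\Big\{a\in\bbR^{n+1}\ \Big|\ \min_i a_i=1,\ \sum_i a_i=m\Big\}.$$
The space $\Sigma_n$ is the boundary of an $n$-simplex. The top degree form of the equation of $A_n$ defines a smooth projective hypersurface of positive dimension, so it is absolutely irreducible. Hence $A_n$ is geometrically integral of dimension $n$.

\begin{prop}\label{sphereprop}
Let $(v_t)$ be a $T$-family on $F$, and let $a\colon T\to\Sigma_n$ be a continuous map. Then the family extends to a $T$-family on $F'=\Frac(F\otimes_kA_n)$ such that $v_t(x_i)=a_i(t)$ for all $i$ and $t$, and all the residue field extensions are purely transcendental.
\end{prop}
\begin{proof}
Since $m>n+1$, the open sets $T_l=\{t\mid a_l(t)>1\}$, $0\le l\le n$, cover $T$. Let $F_l=F(x_i: i\ne l)$. It is purely transcendental of degree $n$ over $F$, and $F'=F_l(x_l)$ is finite over it.

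Step 1. {\it Construction over $T_l$.} For $t\in T_l$, provide $F_l$ with the Gauss extension of $v_t$ with weights $a_i=a_i(t)$. Set
$$P=\prod_{i\neq l}x_i,\qquad Q=\sum_{i\ne l}x_i^m,\qquad c=Q^{m-1}/P^m,\qquad z=Px_l/Q.$$
Then $v_t(P)=m-a_l$. Also $v_t(Q)=m$, because $a_i=1$ for some $i\ne l$. Hence $v_t(c)=m(a_l-1)>0$. The equation of $A_n$ becomes
\begin{equation}\label{zeq}
z=1+cz^m.
\end{equation}
In an algebraic closure of the completion $\widehat F_l$, the map $z\mapsto 1+cz^m$ is a contraction of the valuation ring. Thus \eqref{zeq} has a unique root of non-negative value. This root has value zero, lies in $\widehat F_l$, and is given by a power series in $c$ whose coefficients are integers independent of $t$.

The root defines an embedding $F'\hookrightarrow\widehat F_l$, and so a valuation $v_t^l$ of $F'$. It is the only extension of the Gauss valuation of $F_l$ for which $z$ has value $0$, that is, for which $x_l$ has value $a_l$. Its residue field is that of $F_l$.

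Step 2. {\it Continuity over $T_l$.} Write a non-zero element of $F'$ as $\phi(z)$, where $\phi$ is a polynomial over $F_l$. Let $\mu(t)$ be the minimum of the values of its coefficients. Let $z_N\in\bbZ[c]$ be the truncation of the above series modulo $c^N$. Then
$$v^l_t\big(\phi(z)-\phi(z_N)\big)\ge\mu(t)+Nv_t(c).$$
Given $t_0\in T_l$, choose $N$ so that the right hand side exceeds $v^l_{t_0}(\phi(z))$ at $t_0$. Then it exceeds $v_t(\phi(z_N))$ at $t_0$, and by continuity of the Gauss family it does so near $t_0$. So $v_t^l(\phi(z))=v_t(\phi(z_N))$ near $t_0$, and this function is continuous.

Step 3. {\it Gluing.} Let $t\in T_l\cap T_{j}$, and provide $F'$ with $v_t^l$. The set $I=\{i\mid a_i=1\}$ contains neither $l$ nor $j$. The elements $\bar x_i$ with $i\neq l$ are algebraically independent over $\gr(F)$, and the equation of $A_n$ gives
$$\bar x_0\bar x_1\cdots\bar x_n=\sum_{i\in I}\bar x_i^m .$$
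Thus $\bar x_{j}$ is a rational function of the $n$ elements $\bar x_i$ with $i\ne j$. Comparing transcendence degrees over $\Frac(\gr(F))$, we see that these $n$ elements are algebraically independent too. By \S\ref{gausssec}, $v_t^l$ restricts to the Gauss valuation on $F_{j}$. Since $v_t^l(x_{j})=a_{j}$, the uniqueness in Step 1 shows that $v_t^l=v_t^{j}$.
\end{proof}

\subsection{Non-vanishing of negative $K$-groups}
All our examples rest on the following criterion.

\begin{prop}\label{detprop}
Let $(v_t)$ be a $T$-family on $F$, let $R\subseteq\calO_T(F)$ be a $k$-subalgebra, and let $A_n\to R$ be a $k$-homomorphism. Assume that there is a continuous map $\tau\colon\Sigma_n\to T$ such that $v_{\tau(a)}(x_i)=a_i$ for all $a$ and $i$. Then there is a continuous map $e\colon S^n\to\calM(R)$ for which
$$e^*\circ\theta_R\colon K_{-n}(R)\to H^n(S^n,\bbZ)=\bbZ$$
is surjective. In particular, $\bbZ$ is a direct summand of $K_{-n}(R)$.
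\end{prop}
\begin{proof}
Step 1. {\it Construction of $e$.} Realize $S^n$ as $\Sigma_n\times[0,\infty]$ with each of the two ends collapsed to a point. Let $J=J_T(F)$. For $0\ne f\in R$ set
$$e(a,s)(f)=\begin{cases}s\cdot v_{\tau(a)}(f)&\text{if } f\in J,\\ 0&\text{if } f\notin J.\end{cases}$$
For $0<s<\infty$ this is the valuation $sv_{\tau(a)}$. For $s=0$ it is the trivial valuation of $R$. For $s=\infty$ it is the pullback of the trivial valuation of $R/(R\cap J)=k$. If $0\neq f\in J$, the function $v_{\tau(a)}(f)$ is continuous and takes values in $(0,\infty)$. Hence $e$ is well defined and continuous on $S^n$.

Step 2. {\it There is a continuous map $\rho\colon\calM(A_n)\to S^n$ whose composition with $S^n\to\calM(R)\to\calM(A_n)$ has degree $\pm1$.} Let $Z\subseteq[0,\infty]^{n+1}$ be the image of $\calM(A_n)$ under the map $v\mapsto(v(x_i))_i$. It is compact. Consider the set
$$\sigma=\Big\{b\in\bbR^{n+1}\ \Big|\ 0<b_0<b_i\text{ for }i\ge1,\ \sum_i b_i=mb_0\Big\}.$$
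It is a non-empty open convex subset of a hyperplane, so its one-point compactification $\sigma^+$ is an $n$-sphere. The map $S^n\to Z$ sends $(a,s)$ to $sa$. It is injective, hence a closed embedding, and its image contains $\sigma$.

Suppose that $v\in\calM(A_n)$ satisfies $0<v(x_0)<v(x_i)$ for all $i\ge 1$. Then the equation of $A_n$ gives $\sum v(x_i)=mv(x_0)<\infty$. Hence $\sigma$ is cut out in $Z$ by the strict inequalities alone, so it is open in $Z$. Collapsing its complement defines a continuous map $Z\to\sigma^+$. Let $\rho$ be the composition $\calM(A_n)\to Z\to\sigma^+$. The induced map $S^n\to\sigma^+$ is a homeomorphism over the open cell $\sigma$, so it has degree $\pm1$.

Step 3. {\it End of proof.} By Step 2, the map $H^n(\calM(A_n),\bbZ)\to H^n(S^n,\bbZ)$ is onto. Since $\dim(A_n)=n$, the map $\theta_{A_n}$ is bijective by Corollary~\ref{thetacor}. So $K_{-n}(A_n)\to H^n(S^n,\bbZ)$ is onto. By naturality, it factors through $e^*\circ\theta_R$.
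\end{proof}

\section{Main results in dimension one}\label{onesec}

\subsection{Sharpness of the valuative bound}

\begin{theor}\label{oneth}
For any field $k$ and any $n\ge 2$ there is a normal local domain $R\supset k$ with residue field $k$, of Krull dimension one and valuative dimension $n$, such that $\bbZ$ is a direct summand of $K_{-n}(R)$.
\end{theor}
\begin{proof}
Take $T=\Sigma_n$. Apply Proposition~\ref{sphereprop} to the trivial family on $k$ and the identity map of $T$. We obtain a $T$-family on $F=\Frac(A_n)$ with $x_0,\dots,x_n\in J_T(F)$. Set $R=\calO_T(F)$. Since $T$ is connected, $R$ is a one-dimensional normal local domain by Lemma~\ref{ringlem}. It contains $A_n$, so $\bbZ$ is a summand of $K_{-n}(R)$ by Proposition~\ref{detprop}.

The valuative dimension of $R$ is at most the transcendence degree of $F/k$, which is $n$. It is at least $n$ by the vanishing theorem recalled in \S\ref{vdimsec}.
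\end{proof}

\subsection{Unbounded negative $K$-theory}

\begin{theor}\label{allth}
For any field $k$ there is a henselian normal local domain $R\supset k$ with residue field $k$ and of Krull dimension one, such that $\bbZ$ is a direct summand of $K_{-n}(R)$ for every $n\ge 2$.
\end{theor}
\begin{proof}
The space $T=\prod_{n\ge2}\Sigma_n$ is compact and connected. Set $F_1=k$ and $F_n=\Frac(F_{n-1}\otimes_kA_n)$. Start with the trivial $T$-family on $k$, and extend it from $F_{n-1}$ to $F_n$ by Proposition~\ref{sphereprop}, using the projection $T\to\Sigma_n$. This gives a $T$-family on $F=\bigcup F_n$.

By Lemma~\ref{ringlem}, $R_0=\calO_T(F)$ is a one-dimensional normal local domain. It contains every $A_n$, and every projection $T\to\Sigma_n$ has a continuous section. So Proposition~\ref{detprop} applies to $R_0$ for every $n\ge2$.

Let $R$ be the henselization of $R_0$. It is again a one-dimensional normal local domain. We claim that $\calM(R)\to\calM(R_0)$ is bijective, and hence a homeomorphism. For either ring, the trivial valuation is the only point centered at the zero ideal, and all other points are centered at the maximal ideal. A point $v\in\calM(R_0)$ of the second kind gives a local homomorphism $R_0\to\calO_v^h$, which extends to $R$. So $v$ has a preimage. If $v'$ is any preimage, then the local homomorphisms $R\to\calO^h_{v'}$ and $R\to\calO_v^h\to\calO_{v'}^h$ agree on $R_0$, hence coincide. This proves the claim.

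Thus the map $e\colon S^n\to\calM(R_0)$ lifts to $\calM(R)$, and the surjection $K_{-n}(R_0)\to\bbZ$ factors through $K_{-n}(R)$.
\end{proof}

\section{Main results on factorial rings}\label{ufdsec}
The rings of Section~\ref{onesec} are far from being Krull domains. In this section we remove only the non-maximal primes of height at least two, which can be done without losing unique factorization.

We use Nagata's criterion, see \cite[\S7]{Fos}: a noetherian domain is factorial if its localization at a multiplicative set generated by prime elements is factorial.

\subsection{Two constructions that preserve factoriality}

\begin{lem}\label{tensorlem}
Let $B$ be a noetherian factorial $k$-algebra, and let $n\ge4$. Then $B\otimes_kA_n$ is factorial, and the prime elements of $B$ remain prime in it.
\end{lem}
\begin{proof}
Since $A_n$ is geometrically integral, $B\otimes_k A_n$ is a domain, and so is $(B/q)\otimes_kA_n$ for any prime element $q\in B$. By Nagata's criterion, we may assume that $B=L$ is a field.

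Set $\Pi=x_0\cdots x_n$. At a geometric singular point of $\Spec(A_n)$ we have $\Pi=mx_i^m$ for all $i$. Hence $\Pi^m=(\Pi/m)^{n+1}$, and since $m>n+1$ there are only finitely many such points. Consider the graded domain
$$C=L[x_0,\dots,x_n,y]\big/\big(y^{m-n-1}\Pi-x_0^m-\dots-x_n^m\big).$$
Its only non-smooth point with $y=0$ is the vertex. So its non-smooth locus has dimension at most one, and codimension at least $n\ge4$. In particular, $C$ is normal.

A local complete intersection which is regular in codimension at most three is factorial, by Grothendieck's theorem \cite[XI, 3.14]{SGA}. This applies to the local ring of the vertex. That ring has the same class group as $C$ by \cite[\S10]{Fos}. Hence $C$ is factorial. Therefore so is $C[1/y]\cong(L\otimes_kA_n)[y^{\pm1}]$, and so is $L\otimes_kA_n$.
\end{proof}

\begin{lem}\label{forcelem}
Let $B$ be a noetherian factorial local domain, and let $f,g,h$ be a regular sequence in its maximal ideal. Then $B'=B[u,w]/(fu+gw-h)$ is a factorial domain containing $B$, and the prime elements of $B$ remain prime in $B'$.
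\end{lem}
\begin{proof}
Let $D$ be either $B$ or $B/q$ for a prime element $q$. The ideal $(f,g,h)D$ has grade at least two, and $f,g$ are not both zero in $D$. Set $\ell=fu+gw-h$.

For $0\ne d\in D$, no non-zero element of $D/d$ is annihilated by $(f,g,h)$. So $\ell$ is a non-zero-divisor on $(D/d)[u,w]$ by McCoy's theorem. If $d\phi=\ell\psi$ in $D[u,w]$, it follows that $d$ divides $\psi$, and hence $\ell$ divides $\phi$. Thus $D[u,w]/(\ell)$ is torsion free over $D$, and it embeds into the domain $\Frac(D)[u,w]/(\ell)$.

This shows that $B'$ is a domain containing $B$ and that each $q$ remains prime. In particular, $f$ is a product of prime elements of $B'$. Since $B'[1/f]=B[1/f][w]$ is factorial, Nagata's criterion applies.
\end{proof}

\subsection{Factorial rings along a family}
From now on $T=\prod_{n\ge4}\Sigma_n$.

\begin{defin}
A {\em $T$-ring} is a local domain $(B,\gtm)$ together with a $T$-family on $F=\Frac(B)$ such that

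(1) $B$ is essentially of finite type over $k$, with residue field $k$;

(2) $B$ is factorial and a complete intersection;

(3) $\gtm\subseteq J_T(F)$.

\noindent An {\em extension} of $T$-rings is a local inclusion $B\subseteq B'$ of $k$-algebras which is compatible with the families, and under which prime elements remain prime.
\end{defin}

A $T$-ring is contained in $\calO_T(F)$. The field $k$ with the trivial family is a $T$-ring, and compositions of extensions are extensions.

\begin{prop}\label{extprop}
Let $(B,\gtm)$ be a $T$-ring.

(1) For any $n\ge4$ there is an extension $B\subseteq B'$ and a $k$-homomorphism $A_n\to B'$ such that $t\mapsto(v_t(x_i))_i$ is the projection $T\to\Sigma_n$.

(2) For any regular sequence $f,g\in\gtm$ there is an extension $B\subseteq B'$ such that $\gtm$ is contained in the radical of $(f,g)B'$.
\end{prop}
\begin{proof}
(1) Take the localization of $B\otimes_kA_n$ at $(\gtm,x_0,\dots,x_n)$, and use Lemma~\ref{tensorlem} and Proposition~\ref{sphereprop}.

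(2) Since $B$ is Cohen--Macaulay, there are $h_1,\dots,h_r\in\gtm$ such that $f,g,h_1,\dots,h_r$ is a regular sequence and a system of parameters. By compactness of $T$, after replacing each $h_j$ by a power we may assume that
\begin{equation}\label{bigeq}
v_t(h_j)>\min\big(v_t(f),v_t(g)\big)\quad\text{for all } t\in T\text{ and all } j.
\end{equation}
It suffices to find an extension in which all $h_j$ belong to $(f,g)$. If $r=0$ there is nothing to do.

Let $B_1$ be the localization of $B[u,w]/(fu+gw-h_1)$ at $(\gtm,u,w)$. It is a complete intersection with residue field $k$. By Lemma~\ref{forcelem} it is factorial, and the prime elements of $B$ remain prime in it. Its fraction field is $\Frac(B)(\lambda)$, where $\lambda=w/u$ is transcendental and
$$u=\frac{h_1}{f+\lambda g},\qquad w=\frac{\lambda h_1}{f+\lambda g}.$$
Provide this field with the Gauss family in which $\lambda$ has weight zero. By \eqref{bigeq},
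$$v_t(u)=v_t(w)=v_t(h_1)-\min\big(v_t(f),v_t(g)\big)>0.$$
So $B\subseteq B_1$ is an extension of $T$-rings, and $h_1\in(f,g)B_1$.

The ring $B_1/(f,g)$ is a localization of $(B/(f,g,h_1))[u,w]$. Hence $f,g,h_2,\dots,h_r$ is a regular sequence in $B_1$. It still satisfies \eqref{bigeq}, so we can repeat the construction with $h_2,\dots,h_r$ in turn.
\end{proof}

\subsection{The main result}

\beg{theor}\label{ufdth}
Let $k$ be a finite or countable field. There is a local domain $(R,\gtm)$ containing $k$, with residue field $k$, such that

(1) $R$ is factorial of Krull dimension two, and is an increasing union of noetherian local complete intersections;

(2) $\Spec(R)\setminus\{\gtm\}$ is a regular noetherian scheme, and in particular the topological space $\Spec(R)$ is noetherian;

(3) $\bbZ$ is a direct summand of $K_{-n}(R)$ for every $n\ge 4$.
\end{theor}
\begin{proof}
Step 1. {\it Construction.} We build a chain of extensions of $T$-rings $k=B_0\subseteq B_1\subseteq\cdots$. Each $B_i$ is at most countable. Once it is constructed, we list the pairs of elements of its maximal ideal in a sequence, allowing repetitions.

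Fix a sequence of pairs of natural numbers $(\alpha_i,\beta_i)$ with $\alpha_i\le i$, in which every pair occurs infinitely often. Given $B_i$, let $(f,g)$ be the $\beta_i$-th pair listed for $B_{\alpha_i}$. If $f,g$ is a regular sequence in $B_i$, apply Proposition~\ref{extprop}(2) to it. Then, in any case, apply Proposition~\ref{extprop}(1) with $n=i+4$. Let $B_{i+1}$ be the result, and set $R=\bigcup B_i$.

Step 2. {\it Proof of (3).} The families combine to a $T$-family on $F=\Frac(R)$, and $R\subseteq\calO_T(F)$. For $n\ge4$, the homomorphism $A_n\to R$ and any continuous section of $T\to\Sigma_n$ satisfy the hypothesis of Proposition~\ref{detprop}.

Step 3. {\it Proof of (1).} A prime element of $B_i$ is prime in all later rings, hence in $R$. So every non-zero element of $\gtm$ is a product of prime elements, and $R$ is factorial. It also follows that a prime element of $R$ is prime in any $B_i$ containing it.

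Let $f,g$ be non-associated prime elements of $R$, and let $h\in\gtm$. Choose $i$ such that $f,g,h\in B_i$ and the pair $(f,g)$ is considered at stage $i$. In $B_i$ the elements $f,g$ are non-associated primes, so they form a regular sequence. Hence a power of $h$ lies in $(f,g)B_{i+1}$. This shows that
\begin{equation}\label{radeq}
\sqrt{(f,g)R}=\gtm .
\end{equation}

Any non-zero prime ideal of $R$ contains a prime element $f$. If it differs from $(f)$, it also contains a prime element not associated with $f$, and so equals $\gtm$ by \eqref{radeq}. Thus $\dim(R)\le2$. A factorial domain of dimension at most one is a principal ideal domain, and its negative $K$-groups vanish. So $\dim(R)=2$ by Step 2.

Step 4. {\it Proof of (2).} Since $R$ is factorial of dimension two, it has two non-associated prime elements $f,g$. By \eqref{radeq}, the punctured spectrum is covered by the spectra of $R[1/f]$ and $R[1/g]$. These rings are factorial of dimension at most one, hence principal ideal domains.
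\end{proof}

\subsection{Miscellaneous}

\subsubsection{Other invariants}
The surjections onto $\bbZ$ constructed above factor through $\theta_R$. By Corollary~\ref{thetacor}, we obtain the following.

\begin{cor}
Let $R$ and $n$ be as in Theorem \ref{oneth}, \ref{allth} or \ref{ufdth}. Then $\bbZ$ is a direct summand of $KH_{-n}(R)$ and of $H^n_\cdh(\Spec(R),\bbZ)$. In particular, a scheme with two points can have infinite cdh cohomological dimension.
\end{cor}

\begin{rem}
(i) The Krull dimensions in our theorems cannot be lowered. A zero-dimensional ring has valuative dimension zero, and a Krull domain of dimension at most one is regular noetherian. In both cases all negative $K$-groups vanish.

(ii) Weibel also asked whether a $d$-dimensional noetherian ring is $K_{-d}$-regular, and this too is proved in \cite{KST}. Our classes survive in homotopy $K$-theory. They do not decide the non-noetherian version of that second question.
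\end{rem}

\end{document}
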